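# The one-dimensional wave equation with set-valued boundary damping: necessary and sufficient conditions for existence, uniform decay, and input-to-state stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a string fixed at $x=0$ and subject to $(z_t,-z_x)\in\Sigma$ at $x=1$, in the $L^p$ setting of Chitour, Marx and Mazanti. We characterize the sets $\Sigma\subset\mathbb R^2$ for which every initial condition has a solution. Those authors conjectured that existence forces a universally measurable selection. We prove this for analytic $\Sigma$ and show that in general it is independent of ZFC. For every dissipative $\Sigma$ and finite $p$, we compute the best uniform decay rate and characterize uniform global asymptotic stability. When the latter fails, solutions can decay arbitrarily slowly. For feedbacks that degenerate at the origin, we find an asymptotic equivalent of the energy of each solution. Finally, we characterize input-to-state stability by the distance from $\Sigma$ to the coordinate axes.

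## 1. Introduction

Given $\Sigma\subset\mathbb R^2$, consider

$$
\begin{cases}
z_{tt}=z_{xx}, & t\ge0,\ x\in[0,1],\\
z(t,0)=0,\quad (z_t(t,1),-z_x(t,1))\in\Sigma, & t\ge 0,\\
(z(0,\cdot),z_t(0,\cdot))=(z_0,z_1).
\end{cases}\tag{1}
$$

The state space is $\mathsf X_p=\{u\in W^{1,p}(0,1):u(0)=0\}\times L^p(0,1)$, with $p\in[1,\infty]$. Taking for $\Sigma$ the graph of a function $\sigma$ gives the usual feedback $z_x=-\sigma(z_t)$.

### 1.1 Existing results

Decay estimates for such feedbacks, and their optimality, are treated in [2, 13]. Pierre and Vancostenoble [12] handled nonmonotone feedbacks by reducing (1) to a scalar iteration.

Chitour, Marx and Mazanti [5] extended this reduction to all $\Sigma$ and $p$. They characterized existence with uniqueness, strong stability, exponential stability, and uniform global asymptotic stability (UGAS) in $\mathsf X_\infty$. They gave partial answers to four further questions, which to our knowledge have not been completed since.

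1. **Existence.** It suffices that a rotated copy of $\Sigma$ contain the graph of a universally measurable function of suitable growth. Necessity is conjectured in [5, §3].
2. **UGAS for finite $p$.** It follows from UGAS in $\mathsf X_\infty$ together with a linear sector condition at infinity. It fails if all asymptotic directions of $\Sigma$ are horizontal or vertical [5, §4.2]. Arbitrarily slow decay occurs for saturations [5, §4.5].
3. **Decay rates.** Under sector conditions, the energy is estimated up to constants by the iterates of a scalar map. An equivalent of these iterates is given under an extra integral condition, and one family violating it is treated separately [5, §4.4 and Appendix B].
4. **Input-to-state stability (ISS).** Sufficient conditions are given in [5, §5].

### 1.2 Main results

Theorem 3 gives a necessary and sufficient condition for existence, for arbitrary $\Sigma$. Theorem 4 settles the conjecture of [5]. It is true for analytic sets, in particular Borel sets, and it is true for all sets under Martin's axiom. It is false in another model of ZFC, even under a global linear sector condition.

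Theorem 7 computes the best uniform decay rate in $\mathsf X_p$, $p<\infty$, without any sector, regularity or measurability assumption. It also shows that no faster rate holds solution by solution. Theorem 9 derives a criterion for UGAS that does not depend on $p$, and shows that arbitrarily slow decay occurs exactly when this criterion fails. Theorem 11 sharpens the two-sided energy bounds of [5] to an asymptotic equivalent.

Theorem 13 characterizes ISS for every $p\in[1,\infty]$ by a geometric condition on $\Sigma$. By Theorem 14, the same condition characterizes UGAS when $\Sigma$ is monotone and $p$ is finite.

### 1.3 Structure of the paper

Section 2 recalls the reduction of [5] and lists our hypotheses. Sections 3, 4 and 5 treat existence, asymptotic behavior and perturbations, and Section 6 treats monotone dampings. Two set-theoretic lemmas, used only in Theorem 4, are proved in the appendix.

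### 1.4 Notations

We write $I=[-1,1]$, $\|\cdot\|_p$ for the norm of $L^p(I)$, and $|A|$ for Lebesgue measure. The map $\pi:\mathbb R^2\to\mathbb R$ is the first projection, $R$ is the rotation of angle $-\pi/4$, and $\mathfrak c$ is the cardinality of $\mathbb R$. A function is *universally measurable* if it is measurable for the completion of every Borel probability measure.

The classes $\mathcal K$ and $\mathcal{KL}$ have their usual meaning. We use the following fact from [5, Appendix D]. Suppose that $F:\mathbb R_+^2\to\mathbb R_+$ is nondecreasing in $r$ and nonincreasing in $t$, that $F(r,t)\le r$, and that $F(r,t)\to0$ as $t\to\infty$. Then $F$ is bounded above by a $\mathcal{KL}$ function.

## 2. Description of the model

### 2.1 Equivalent discrete-time dynamical system

As in [5], a solution in $\mathsf X_p$ is a function
$$z(t,x)=-\frac1{\sqrt2}\int_{t-x}^{t+x}g(s)\,ds,\qquad g\in L^p_{\rm loc}([-1,\infty)),$$
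that satisfies the condition at $x=1$ for a.e. $t$. Its energy is
$$e_p(z)(t)=\|g\|_{L^p(t-1,t+1)},$$
which is an equivalent norm of $(z(t,\cdot),z_t(t,\cdot))$ in $\mathsf X_p$. Put $g_n(s)=g(s+2n)$ for $s\in I$, and
$$\Gamma=R\Sigma,\qquad S(x)=\{y:(x,y)\in\Gamma\}.$$

**Proposition 1** ([5, §2.1]). *The map $(z_0,z_1)\mapsto g_0$ is a bijection from $\mathsf X_p$ onto $L^p(I)$. Solutions of (1) correspond exactly to sequences $(g_n)$ in $L^p(I)$ such that $(g_n(s),g_{n+1}(s))\in\Gamma$ for all $n$ and a.e. $s$.*

An *orbit* is a real sequence with $x_{n+1}\in S(x_n)$ for all $n$.

### 2.2 Hypotheses on $\Sigma$

For $p<\infty$, let $\mathcal B_p$ consist of the functions $k(1+|x|)$, $k\ge1$. Let $\mathcal B_\infty$ consist of all positive continuous functions on $\mathbb R$. Set $\Gamma_b=\{(x,y)\in\Gamma:|y|\le b(x)\}$. For $a\ge0$, set
$$
\Delta(a)=\min\Big\{\operatorname{dist}((0,a),\Sigma),\ \operatorname{dist}((0,-a),\Sigma),\ \max_\pm\operatorname{dist}((\pm a,0),\Sigma)\Big\}.
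$$

**Hypotheses 2.**

- $(\mathrm S_p)$ For some $b\in\mathcal B_p$, the set $\Gamma_b$ contains the graph of a universally measurable function $\mathbb R\to\mathbb R$.
- $(\mathrm C_p)$ There is $b\in\mathcal B_p$ such that, for every Borel probability measure $\mu$ on $\mathbb R$, some compact $C\subset\Gamma_b$ satisfies $\mu(\pi C)>0$.
- $(\mathrm D)$ We have $xy\ge0$ on $\Sigma$, and $S(x)\ne\emptyset$ for all $x$.
- $(\mathrm U)$ For every $r>0$ there are $n\ge1$ and $\lambda<1$ such that $|x_n|\le\lambda|x_0|$ for all orbits with $|x_0|\ge r$.
- $(\mathrm G_p)$ We have $\Delta(a)>0$ for all $a>0$. Moreover, $\liminf_{a\to\infty}\Delta(a)/a>0$ if $p<\infty$, and $\lim_{a\to\infty}\Delta(a)=\infty$ if $p=\infty$.

Condition $(\mathrm S_p)$ is (H2) of [5] for finite $p$, and $(\mathrm{H2})_\infty$ for $p=\infty$.

We call $\Sigma$ *dissipative* if (D) holds. All damping sets of [5] are dissipative. For dissipative $\Sigma$, we have $|y|\le|x|$ on $\Gamma$ and $S(0)=\{0\}$, and the energy of every solution is nonincreasing.

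## 3. Existence of solutions in $\mathsf X_p$

For a compact set $C\subset\mathbb R^2$, the function $\varphi_C(x)=\min\{y:(x,y)\in C\}$ is lower semicontinuous on $\pi C$, hence Borel.

If $b$ is as in $(\mathrm C_p)$, then for every $\mu$ there are compact sets $C_j\subset\Gamma_b$ with
$$\mu\Big(\bigcup_{j\in\mathbb N}\pi C_j\Big)=1.\tag2$$
Indeed, choose a countable family maximizing the left-hand side. If the remainder had positive measure, $(\mathrm C_p)$ applied to the normalized restriction of $\mu$ would contradict maximality.

**Theorem 3.** *Let $\Sigma\subset\mathbb R^2$ and $p\in[1,\infty]$. Equation (1) has a solution in $\mathsf X_p$ for every initial condition if and only if $(\mathrm C_p)$ holds.*

*Proof.* Assume $(\mathrm C_p)$, and let $g_0\in L^p(I)$. Apply (2) to the distribution of $g_0$ under normalized Lebesgue measure. Set $g_1(s)=\varphi_{C_j}(g_0(s))$, where $j$ is the least index with $g_0(s)\in\pi C_j$. This function is defined a.e. and is measurable. Since $|g_1|\le b(g_0)$, it belongs to $L^p(I)$. Iterating gives a solution.

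For the converse, call $\mu$ *$b$-bad* if $\mu(\pi C)=0$ for all compact $C\subset\Gamma_b$. Normalized restrictions of a $b$-bad measure are $b$-bad. Every $\mu$ is the distribution of a measurable function on any prescribed interval $J$, namely its rescaled quantile function.

Suppose that $g_0|_J$ has a $b$-bad distribution $\mu$, and that $g_1$ is measurable with $(g_0,g_1)\in\Gamma$ a.e. Then
$$|g_1|>b(g_0)\quad\text{a.e. on }J.\tag3$$
Otherwise Lusin's theorem gives a compact $L\subset J$ of positive measure on which $(g_0,g_1)$ is continuous and takes values in $\Gamma_b$. Its image $C$ is compact and satisfies $\mu(\pi C)\ge|L|/|J|>0$, a contradiction.

Let $p<\infty$, and suppose that $(\mathrm C_p)$ fails. For each $k\ge1$ choose a compactly supported measure $\mu_k$ that is bad for $k(1+|x|)$. Choose disjoint intervals $J_k\subset I$ with
$$|J_k|\int(1+|x|)^p\,d\mu_k=k^{-2}.$$
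This is possible because $\sum k^{-2}<2$. Let $g_0$ have distribution $\mu_k$ on $J_k$ and vanish elsewhere. Then $g_0\in L^p(I)$, whereas (3) gives $\|g_1\|_p^p\ge\sum k^{p-2}=\infty$. So this initial condition has no solution.

Let $p=\infty$, and suppose that solutions always exist. For each $j\geq1$ there is a constant $k_j\geq1$ such that no measure carried by $[-j,j]$ is $k_j$-bad. Otherwise, placing a $k$-bad distribution on an interval of length $k^{-2}$ for each $k$ gives a bounded $g_0$ for which (3) rules out a bounded $g_1$.

Choose $b\in\mathcal B_\infty$ with $b\ge k_j$ on $F_j=\{j-1\le|x|\le j\}$. Any $\mu$ gives positive mass to some $F_j$. Hence $\mu(F_j\cap\pi C)>0$ for some compact $C\subset\Gamma_{k_j}$. The compact set $C\cap(F_j\times\mathbb R)$ lies in $\Gamma_b$, which proves $(\mathrm C_\infty)$. ∎

By Lusin's theorem, $(\mathrm S_p)$ implies $(\mathrm C_p)$. The conjecture of [5] is therefore the converse implication.

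**Theorem 4.**

(a) *If $\Sigma$ is analytic, then $(\mathrm C_p)$ and $(\mathrm S_p)$ are both equivalent to the condition that $\pi\Gamma_b=\mathbb R$ for some $b\in\mathcal B_p$.*

(b) *Assume that $\mathbb R$ is not a union of fewer than $\mathfrak c$ meager sets, as holds under the continuum hypothesis or Martin's axiom. Then $(\mathrm C_p)$ implies $(\mathrm S_p)$ for every $\Sigma$ and every $p$.*

(c) *If ZFC is consistent, then so is ZFC together with the following statement. There is a set $\Sigma$, with $|y|\le|x|/2$ on $\Gamma$, such that (1) is solvable for all initial conditions in every $\mathsf X_p$, but $\Gamma$ contains the graph of no universally measurable function $\mathbb R\to\mathbb R$.*

*Thus, for each $p$, the necessity of $(\mathrm S_p)$ for existence is independent of ZFC.*

*Proof.* (a) Applying $(\mathrm C_p)$ to Dirac masses gives $\pi\Gamma_b=\mathbb R$. The Jankov–von Neumann theorem [8, Theorem 18.1] gives every analytic subset of $\mathbb R^2$ a selection that is measurable for the $\sigma$-algebra generated by the analytic sets. Such a selection is universally measurable. Applying this to $\Gamma_b$ gives $(\mathrm S_p)$.

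(b) List the compact subsets of $\Gamma_b$ as $(C_\alpha)_{\alpha<\mathfrak c}$, allowing repetitions. Put
$$K_\alpha=\pi C_\alpha,\qquad U_\alpha=\bigcup_{\xi<\alpha}K_\xi,\qquad P_\alpha=K_\alpha\setminus U_\alpha.$$
The $P_\alpha$ partition $\mathbb R$. Define $\varphi=\varphi_{C_\alpha}$ on $P_\alpha$. Its graph lies in $\Gamma_b$.

Fix $\mu$. By Lemma 16, each $U_\alpha$ differs by a $\mu$-null set from the union of countably many $K_\xi$ with $\xi<\alpha$. Hence $U_\alpha$ and $P_\alpha$ are $\mu$-measurable, and $J=\{\alpha:\mu(P_\alpha)>0\}$ is countable.

We claim that $U_\alpha\setminus\bigcup_{\xi\in J,\,\xi<\alpha}P_\xi$ is null, and argue by induction. At successor stages, use $U_{\alpha+1}=U_\alpha\cup P_\alpha$. At a limit stage, $U_\alpha$ is covered up to a null set by countably many $U_{\xi+1}$ with $\xi<\alpha$. This proves the claim.

Since $\mathfrak c$ has uncountable cofinality, (2) gives $\mu(U_\alpha)=1$ for some $\alpha<\mathfrak c$. Thus countably many $P_\xi$ carry $\mu$, and $\varphi$ is $\mu$-measurable.

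(c) Consider the compact spaces
$$\Pi=\prod_{n\ge0}\{1,\dots,2^n\},\qquad X=\prod_{n\ge0}\{0,1,\dots,2^n\}.$$
Identify $X$ with a Cantor subset of $[1,2]$. Let $\mathbb E$ be the set of restrictions of elements of $\Pi$ to coinfinite subsets of $\mathbb N$. By Lemma 17, we may assume the following principle.

> $(\star)$ Let $T$ assign a countable set $T(u)\subset\Pi$ to every $u\in\mathbb E$. Then there are $w\in\Pi$ and a family $\mathcal U\subset\mathbb E$ of restrictions of $w$ such that:
>
> (i) if $u\in\mathcal U$ and $f\in T(u)$, then $w(n)=f(n)$ for infinitely many $n$;
>
> (ii) for every sequence of integers $(m_k)_{k\ge1}$, some $u\in\mathcal U$ is undefined at no more than $k$ integers below $m_k$, for every $k$.

*Construction of $\Sigma$.* Choose $Y\subset[0,1/2]$ of cardinality $\mathfrak c$ with no uncountable compact subset, for instance a Bernstein set. Fix a bijection $f\mapsto c_f$ from $\Pi$ onto $Y$. Put
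$$B_f=\{x\in X:x(n)\ne f(n)\text{ for all large }n\},$$
$$\Gamma=\big((\mathbb R\setminus X)\times\{0\}\big)\cup\bigcup_{f\in\Pi}\big(B_f\times\{c_f\}\big),\qquad\Sigma=R^{-1}\Gamma.$$
Then $|y|\le|x|/2$ on $\Gamma$.

Given a Borel probability measure $\mu$ on $X$, choose each $f(n)$ so that $\mu\{x:x(n)=f(n)\}\le2^{-n}$. The Borel–Cantelli lemma gives $\mu(B_f)=1$. Inner regularity now yields $(\mathrm C_p)$ for all $p$, so solutions always exist.

*A selection takes countably many values almost everywhere.* Suppose that $\varphi$ is a universally measurable selection of $\Gamma$. For $x\in X$, write $\varphi(x)=c_{\Phi(x)}$, so that $x\in B_{\Phi(x)}$.

If $\varphi$ is continuous on a compact set $L\subset X$, then $\varphi(L)$ is a compact subset of $Y$, hence countable. By Lusin's theorem, for every Borel probability measure on $X$, the map $\Phi$ takes its values almost everywhere in some countable set.

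For $u\in\mathbb E\cup\Pi$, let $\nu_u$ be the product measure on $X$ whose $n$-th factor is
$$\tfrac12(\delta_0+\delta_{u(n)})\ \text{ if }u(n)\text{ is defined},\qquad\delta_0\ \text{ otherwise}.$$
Choose a countable $T(u)\subset\Pi$ such that $\Phi\in T(u)$ holds $\nu_u$-a.e. Apply $(\star)$ to $T|_{\mathbb E}$, and put
$$\mathcal M=\bigcup_{u\in\mathcal U}T(u),\qquad Z=\Phi^{-1}(\mathcal M).$$
Then $Z$ has full $\nu_u$-measure for every $u\in\mathcal U$.

*The set $Z$ is $\nu_w$-null.* If $f\in\mathcal M$, then $f(n)=w(n)$ for infinitely many $n$, by (i). For these $n$, the events $x(n)=f(n)$ are independent and have $\nu_w$-probability $1/2$. Hence $\nu_w(B_f)=0$. Now
$$Z\subset\{\Phi\notin T(w)\}\cup\bigcup_{f\in T(w)\cap\mathcal M}B_f,$$
and the last union is countable. So $\nu_w(Z)=0$.

*The contradiction.* Cover $Z$ by disjoint cylinders of total $\nu_w$-measure at most $1/8$. Grouping them in finite blocks gives
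$$Z\subset\bigcup_{k\ge1}O_k,\qquad\nu_w(O_k)\le8^{-k},$$
where $O_k$ depends only on the coordinates below some $m_k$. Choose $u$ by (ii).

Below $m_k$, the factors of $\nu_u$ and $\nu_w$ differ in at most $k$ places. At each such place, $\delta_0\le2\cdot\frac12(\delta_0+\delta_{w(n)})$. Therefore $\nu_u(O_k)\le2^k8^{-k}$, and
$$1=\nu_u(Z)\le\sum_{k\ge1}4^{-k}=\frac13,$$
which is absurd. ∎

**Remark 5.** The induction in (b) is in the spirit of Mokobodzki's construction of medial limits [10]. A different selection principle, which asks for almost everywhere Borel selections of universally measurable relations, is studied by Zoble [14].

## 4. Asymptotic behavior

Throughout this section, $\Sigma$ is dissipative. We call (1) *UGAS in $\mathsf X_p$* if some $\beta\in\mathcal{KL}$ satisfies $e_p(z)(t)\le\beta(e_p(z)(0),t)$ for all solutions and all $t\ge0$.

### 4.1 Decay rates and their optimality

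For $r>0$, define
$$\theta_n(r)=\sup\left\{\frac{|x_n|}{\max(|x_0|,r)}:(x_j)\text{ is an orbit}\right\}\in[0,1].$$
This quantity is nonincreasing in $n$ and in $r$.

As in [5], we superpose orbits. Given countably many orbits $x^k$ and disjoint intervals $A_k\subset I$, the functions $g_n=\sum_kx^k_n\mathbf 1_{A_k}$ define a solution whenever $g_0\in L^p(I)$. We call it a *step solution*.

**Lemma 6.** *Let $p<\infty$, $r>0$, and let $(n_k)_{k\ge1}$ be nonnegative integers. There is a solution with $e_p(z)(0)\le r$ and*
$$e_p(z)(2n_k)\ge2^{-k-1}r\,\theta_{n_k}(r)\qquad\text{for all }k.$$

*Proof.* Choose orbits $x^k$ with $|x^k_{n_k}|\ge\frac12\theta_{n_k}(r)\max(|x_0^k|,r)$. Take the step solution with $|A_k|=2^{-k}\big(r/\max(|x_0^k|,r)\big)^p$. Then $\sum|A_k|\le1$ and $\|g_0\|_p\le r$. The contribution of $A_k$ to $\|g_{n_k}\|_p$ gives the lower bound. ∎

For $1\le p\le\bar p<\infty$, the best uniform decay rate from $\mathsf X_{\bar p}$ to $\mathsf X_p$ is
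$$\beta_{p,\bar p}(r,t)=\sup\{e_p(z)(t):z\text{ is a solution},\ e_{\bar p}(z)(0)\le r\}.$$
We write $\beta_p=\beta_{p,p}$. Let $\Psi_n$ be the least concave majorant on $\mathbb R_+$ of
$$\psi_n(u)=\sup\{|x_n|^p:(x_j)\text{ is an orbit},\ |x_0|^{\bar p}\le u\}.$$
It is finite because $\psi_n(u)\le u^{p/\bar p}$, and it is nondecreasing.

**Theorem 7.** *Let $1\le p\le\bar p<\infty$ and $r>0$.*

(a) *For $t=2n+\tau$ with $0\le\tau<2$,*
$$\beta_{p,\bar p}(r,t)^p=\sup\big\{(2-\tau)\Psi_n(u)+\tau\Psi_{n+1}(v):u,v\ge0,\ (2-\tau)u+\tau v\le r^{\bar p}\big\}.$$
*In particular, $\beta_{p,\bar p}(r,2n)^p=2\Psi_n(r^{\bar p}/2)$.*

(b) *For every $n$,*
$$r\,\theta_n(r)\le\beta_p(r,2n)\le3^{1/p}\,r\,\theta_n(r).$$

(c) *Let $(\phi_n)$ be a positive sequence. Every solution with $e_p(z)(0)\le r$ satisfies $e_p(z)(2n)=O(\phi_n)$, with a constant that may depend on $z$, if and only if $\theta_n(r)=O(\phi_n)$.*

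*Proof.* (a) With $J=[\tau-1,1]$ and $J'=[-1,\tau-1]$, we have
$$e_p(z)(t)^p=\int_J|g_n|^p+\int_{J'}|g_{n+1}|^p.$$
Also $|g_j|^p\le\Psi_j(|g_0|^{\bar p})$ a.e. Jensen's inequality on $J$ and on $J'$ gives the upper bound, with $u$ and $v$ the averages of $|g_0|^{\bar p}$ on these intervals.

Conversely, $\Psi_n(u)$ is the supremum of $\sum\lambda_i\psi_n(u_i)$ over finite convex combinations with $\sum\lambda_iu_i=u$. Split $J$ into intervals of lengths $\lambda_i|J|$, and put on the $i$-th interval an orbit that nearly attains $\psi_n(u_i)$. Do the same on $J'$ for $\Psi_{n+1}(v)$. The resulting step solutions give the lower bound.

(b) Integrating $|g_n|^p\le\theta_n(r)^p(|g_0|^p+r^p)$ over $I$ gives the upper bound. For the lower bound, put a single orbit on an interval of length $\big(r/\max(|x_0|,r)\big)^p$ and take the supremum over orbits.

(c) Sufficiency follows from (b). If $\theta_n(r)/\phi_n$ is unbounded, choose increasing $n_k$ with $\theta_{n_k}(r)\ge4^k\phi_{n_k}$. Lemma 6 gives a solution with $e_p(z)(2n_k)\ge2^{k-1}r\phi_{n_k}$. ∎

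**Example 8.** For the saturation $\sigma(s)=\max(-1,\min(1,s))$, orbits satisfy $|x_n|=(|x_0|-\sqrt2\,n)_+$. If $\bar p>p$, then $\Psi_n$ is linear from $0$ up to the point where $\psi_n(u)/u$ is maximal. Thus, for large $n$,
$$\beta_{p,\bar p}(r,2n)^p=\frac{p^p(\bar p-p)^{\bar p-p}}{\bar p^{\,\bar p}}\;\frac{r^{\bar p}}{(\sqrt2\,n)^{\bar p-p}}.$$

### 4.2 Uniform stability and arbitrarily slow convergence

**Theorem 9.** *For $p\in[1,\infty)$, the following are equivalent.*

(a) *Equation (1) is UGAS in $\mathsf X_p$.*

(b) *Condition (U) holds.*

(c) *There is a positive function $\phi$, tending to $0$ at infinity, such that every solution in $\mathsf X_p$ satisfies $\liminf_{t\to\infty}e_p(z)(t)/\phi(t)<\infty$.*

*If these statements fail, there is $r_0>0$ with the following properties for every $r\in(0,r_0]$. First, $\beta_p(r,t)=r$ for all $t$. Second, for every positive $\phi$ tending to $0$, some solution satisfies*
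$$e_p(z)(0)\le r,\qquad e_p(z)(t)/\phi(t)\to\infty.$$

*Proof.* Assume (U). Fix $r>0$ and $\varepsilon\in(0,1)$, and let $N,\lambda$ be given by (U) at radius $\varepsilon r$. Every orbit satisfies $|x_{n+N}|\le\max(\lambda|x_n|,\varepsilon r)$. Hence $\theta_{jN}(r)\le\max(\lambda^j,\varepsilon)$, and so
$$\theta_n(r)\to0\qquad\text{for every }r>0.\tag4$$
By Theorem 7(b), $\beta_p(r,t)\to0$ as $t\to\infty$. The fact recalled in §1.4, applied to $\beta_p$, gives (a).

If (a) holds with rate $\beta$, then (c) holds with $\phi(t)=e^{-t}+\sum_{k\ge1}2^{-k}\beta(k,t)/\beta(k,0)$.

Suppose that (U) fails at radius $r_0$. Then $\theta_n(r)=1$ for all $n$ and all $r\le r_0$. Theorem 7(b) and the monotonicity of the energy give $\beta_p(r,t)=r$.

Given $\phi$, choose increasing $n_k$ such that $\phi(t)\le4^{-k-1}$ for $t\ge2n_k$, and apply Lemma 6. For $2n_k\le t\le2n_{k+1}$,
$$e_p(z)(t)\ge e_p(z)(2n_{k+1})\ge2^{-k-2}r\ge2^kr\,\phi(t).$$
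Thus $e_p(z)(t)/\phi(t)\to\infty$, and (c) fails. ∎

**Remark 10.** The sector condition at infinity in [5, §4.2] is not necessary for UGAS. For $\sigma(s)=\min(s,0)$, all orbits vanish after two steps, so (U) holds.

Arbitrarily slow decay is not specific to saturations. By Theorem 14, it occurs for $\sigma(s)=\operatorname{sgn}(s)|s|^\gamma$ for every positive $\gamma\ne1$. For saturations, [5, §4.5] gives the additional information that the lower bound can be imposed for all $t\geq 0$ and on all solutions issued from one initial condition.

### 4.3 Exact asymptotics for degenerate feedbacks

We now assume the following behavior near the origin.

- $(\mathrm Q)$ There are $M>0$ and a continuous increasing function $Q$ on $[0,M]$, with $0<Q(x)<x$ for $x>0$ and $Q(x)/x\to1$ as $x\to0$, such that $|y|=Q(|x|)$ whenever $(x,y)\in\Gamma$ and $|x|\le M$.

The main example is the one in [5, §4.4]. There, $q$ is $C^1$, with $q(0)=q'(0)=0$, and with $0<q(s)<s$ and $|q'(s)|<1$ for $s>0$. Near the origin, points of $\Sigma$ satisfy $|y|=q(|x|)$ or $|x|=q(|y|)$. Then (Q) holds with
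$$Q\Big(\frac{s+q(s)}{\sqrt2}\Big)=\frac{s-q(s)}{\sqrt2}.\tag5$$

Let $a_0=M$ and $a_{n+1}=Q(a_n)$. Then $a_n$ decreases to $0$, and $a_{n+1}/a_n\to1$. For a solution $z$, let
$$E=\{s\in I:g_n(s)\ne0\text{ for all }n\}.$$
If $\Sigma$ meets the diagonal only at the origin, then $E=\{g_0\ne0\}$ up to a null set.

**Theorem 11.** *Assume (U) and (Q).*

(a) *For $p<\infty$, every solution in $\mathsf X_p$ satisfies*
$$\lim_{t\to\infty}\frac{e_p(z)(t)}{a_{\lfloor t/2\rfloor}}=|E|^{1/p}.$$
*For $p=\infty$, the limit is $1$ if $|E|>0$, and the solution vanishes in finite time if $|E|=0$.*

(b) *Suppose that (5) holds for small $s>0$, where $q(s)/s$ is continuous, positive and nondecreasing, and tends to $0$ as $s\to0$. Let $v$ solve*
$$v'=-v\,\operatorname{artanh}\frac{q(v)}{v}$$
*with any sufficiently small $v(0)>0$. Then $a_{\lfloor t/2\rfloor}\sim v(t)/\sqrt2$. In particular, if $|E|>0$,*
$$e_p(z)(t)\sim\frac{|E|^{1/p}}{\sqrt2}\,v(t).$$

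*Proof.* (a) By (4), choose $N$ with $\theta_N(M)\le1/2$, and put $\lambda=2^{-1/N}$. Since $a_{n+1}\ge\lambda a_n$ for all large $n$, there is a constant $C$ with
$$a_i\le C\lambda^{-j}a_{i+j}\qquad(i,j\ge0).\tag6$$

For an orbit, let $k$ be the first index with $|x_k|\le M$. For $n<k$, repeated halving gives $|x_n|\le2\lambda^n|x_0|$. Hence $k$ is finite and $\lambda^{-k}\le C_1(1+|x_0|)$, with $C_1$ independent of the orbit. For $n\ge k$, we have $|x_n|\le a_{n-k}$.

Apply (6) with $(i,j)=(0,n)$ when $n<k$, and with $(i,j)=(n-k,k)$ when $n\ge k$. This gives a constant $C_2$ such that all orbits satisfy
$$|x_n|\le C_2(1+|x_0|)\,a_n\qquad(n\ge0).\tag7$$

If $x_k=0$, the orbit stays at zero. Otherwise $a_{j+1}<|x_k|\le a_j$ for some $j$, and then
$$a_{n-k+j+1}\le|x_n|\le a_{n-k+j}\qquad(n\ge k).$$
In that case $|x_n|/a_n\to1$. Thus $|g_n|/a_n\to\mathbf 1_E$ a.e. For finite $p$, (7) and dominated convergence give $\|g_n\|_p/a_n\to|E|^{1/p}$.

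For $p=\infty$, the entrance times $k$ are essentially bounded by some $k_0$. Hence $\|g_n\|_\infty\le a_{n-k_0}\sim a_n$. If $|E|>0$, pointwise convergence gives the matching lower bound. If $|E|=0$, then $g_{k_0}=0$.

The statement for all times follows from the monotonicity of the energy and from $a_{n+1}\sim a_n$.

(b) For large $\xi$, put $H(\xi)=2\operatorname{artanh}\big(e^\xi q(e^{-\xi})\big)$. This function is continuous, positive and nonincreasing, and tends to $0$. The function $U(\tau)=-\ln v(2\tau)$ solves $U'=H(U)$ and tends to infinity.

For large $n$, write $\sqrt2\,a_n=s_n+q(s_n)$, and put $u_n=-\ln(\sqrt2\,a_n)$ and $\xi_n=-\ln s_n$. By (5),
$$u_n<\xi_n<u_{n+1},\qquad u_{n+1}-u_n=H(\xi_n).$$
Let $u$ be the piecewise affine interpolation of $(u_n)$. Given $\varepsilon>0$, choose $n_0$ with $H(\xi_n)\le\varepsilon$ for $n\ge n_0$. On $(n,n+1)$ we then have $u'=H(\xi_n)$ and $|u-\xi_n|\le\varepsilon$.

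Let $\widetilde U$ solve $\widetilde U'=H(\widetilde U)$ with $\widetilde U(n_0)=u_{n_0}$. Where $u-\widetilde U>\varepsilon$, we have $\xi_n>\widetilde U$, hence $u'\le\widetilde U'$. Where $u-\widetilde U<-\varepsilon$, we have $u'\ge\widetilde U'$ in the same way. Therefore $|u-\widetilde U|\le\varepsilon$ on $[n_0,\infty)$.

By separation of variables, $\widetilde U$ is eventually a time translate of $U$. Since $U'\to0$, it follows that $\widetilde U-U\to0$. As $\varepsilon$ is arbitrary, $u_n-U(n)\to0$. Finally, $v(t)\sim v(2\lfloor t/2\rfloor)$, again because $U'\to0$. ∎

**Remark 12.** Part (a) applies under the assumptions of the two-sided estimate in [5, §4.4.2], and identifies the constant.

Part (b) does not need the integral condition of [5, §4.4.1]. It covers the family $q(s)=s/(-\ln s)^\gamma$ of [5, Appendix B], for which $\xi=-\ln v$ solves $\xi'=\operatorname{artanh}(\xi^{-\gamma})$. It also covers feedbacks such as $s/\ln\ln(1/s)$. When $q(s)/s$ is not monotone, we obtain only the equivalent in (a).

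## 5. Boundary perturbations

Let $\Sigma$ be dissipative, and replace it in (1) by $\Sigma+d(t)$, where $d\in L^p(\mathbb R_+;\mathbb R^2)$. By [5, §5], the recursion becomes
$$(g_n(s),g_{n+1}(s))\in\Gamma+d_n(s),\qquad d_n(s)=Rd(s+2n+1).$$
The system is *ISS in $\mathsf X_p$* if there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K$ such that all its solutions satisfy
$$e_p(z)(t)\le\beta(e_p(z)(0),t)+\gamma(\|d\|_{L^p}).$$

**Theorem 13.** *Let $\Sigma$ be dissipative and $p\in[1,\infty]$. The perturbed system is ISS in $\mathsf X_p$ if and only if $(\mathrm G_p)$ holds.*

*Proof.* Put $\omega(r)=\Delta(\sqrt2\,r)/\sqrt2$. This function is $1$-Lipschitz, and $0\le\omega(r)\le r$. Rotating the definition of $\Delta$ gives
$$\sqrt2\,\omega(r)=\min\Big\{\operatorname{dist}((r,r),\Gamma),\ \operatorname{dist}((-r,-r),\Gamma),\ \max_\pm\operatorname{dist}(\pm(r,-r),\Gamma)\Big\}.\tag8$$

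*A two-step inequality.* Let $(x_0,x_1)\in\Gamma+\delta$ and $(x_1,x_2)\in\Gamma+\delta'$, and put $\eta=|\delta|+|\delta'|$. We claim that
$$|x_2|\le|x_0|-\omega(|x_0|)+4\eta.\tag9$$
Dissipativity gives $|x_1|\le|x_0|+\sqrt2|\delta|$ and $|x_2|\le|x_1|+\sqrt2|\delta'|$. Set $r=|x_0|$ and $\kappa=r-|x_2|+2\sqrt2\,\eta$. Then $\kappa\ge\sqrt2\,\eta$, and $\big||x_i|-r\big|\le\kappa$ for $i=0,1,2$.

Write $x_i=\epsilon_i|x_i|$ with $\epsilon_i=\pm1$. Both $r(\epsilon_0,\epsilon_1)$ and $r(\epsilon_1,\epsilon_2)$ lie within $\sqrt2\,\kappa+\eta$ of $\Gamma$. Either one of them is $\pm(r,r)$, or they are the two points $\pm(r,-r)$. By (8), $\omega(r)\le\kappa+\eta/\sqrt2$. This proves (9).

*Sufficiency.* Put $D=\|d\|_{L^p}$ and $k_j=\|g_{2j}\|_p$.

If $p<\infty$, the number $c_\varepsilon=\inf_{r\ge\varepsilon}\omega(r)/r$ belongs to $(0,1]$ and is nondecreasing in $\varepsilon>0$. For every $r\ge0$,
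$$r-\omega(r)\le(1-c_\varepsilon)r+c_\varepsilon\varepsilon.$$
So (9) gives $k_{j+1}\le(1-c_\varepsilon)k_j+2c_\varepsilon\varepsilon+8D$, and therefore
$$k_j\le(1-c_\varepsilon)^jk_0+2\varepsilon+8D/c_\varepsilon.$$
Apply this with $\varepsilon=\max(\varepsilon_1,\varepsilon_2)$, and minimize separately over $\varepsilon_1$ and $\varepsilon_2$. We obtain
$$k_j\le F(k_0,j)+\gamma_0(D),\tag{10}$$
where
$$F(r,j)=\inf_{\varepsilon>0}\big[(1-c_\varepsilon)^jr+2\varepsilon\big],\qquad\gamma_0(D)=\inf_{\varepsilon>0}\big[2\varepsilon+8D/c_\varepsilon\big].$$

If $p=\infty$, the number $\omega_\varepsilon=\inf_{r\ge\varepsilon}\omega(r)$ is positive and nondecreasing in $\varepsilon$, and tends to infinity. Since $r-\omega(r)$ is nondecreasing, (9) gives $k_{j+1}\le k_j-\omega(k_j)+8D$. Whenever $\omega_\varepsilon\ge16D$, induction yields
$$k_j\le\max(\varepsilon,\ k_0-j\omega_\varepsilon/2).$$
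The same choice $\varepsilon=\max(\varepsilon_1,\varepsilon_2)$ gives (10), now with
$$F(r,j)=\inf_{\varepsilon>0}\big[\varepsilon+(r-j\omega_\varepsilon/2)_+\big],\qquad\gamma_0(D)=\inf\{\varepsilon>0:\omega_\varepsilon\ge16D\}.$$

In both cases, $F(r,\lfloor t/4\rfloor)$ satisfies the assumptions in §1.4. The function $\gamma_0$ is finite and nondecreasing, and tends to $0$ at $0$, so it is bounded above by a $\mathcal K$ function. For $4j\le t\le4j+4$,
$$e_p(z)(t)\le\|g_{2j}\|_p+\|g_{2j+1}\|_p+\|g_{2j+2}\|_p\le3k_j+5D.$$
This proves ISS.

*Necessity.* Let $r>0$ and $\eta>\sqrt2\,\omega(r)$. By (8), one of the sequences $x_n=r$, $x_n=-r$ or $x_n=(-1)^nr$ satisfies
$$(x_n,x_{n+1})\in\Gamma+\delta_n,\qquad|\delta_n|<\eta.\tag{11}$$
For an interval $A\subset I$, take $g_n=x_n\mathbf 1_A$ for $n\le N$ and $d_n=\delta_n\mathbf 1_A$ for $n<N$. Continue with an orbit and zero perturbation. The ISS estimate at time $2N$ gives
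$$r|A|^{1/p}\le\beta\big(r|A|^{1/p},2N\big)+\gamma\big(\eta(N|A|)^{1/p}\big).$$

If $p=\infty$, let $N\to\infty$ and $\eta\downarrow\sqrt2\,\omega(r)$. We obtain $r\le\gamma(\sqrt2\,\omega(r))$, which implies $(\mathrm G_\infty)$.

If $p<\infty$ and $(\mathrm G_p)$ fails, then $\inf_{r\ge r_0}\omega(r)/r=0$ for some $r_0>0$. For $r\geq r_0$, take $|A|=(r_0/r)^p$. Then
$$r_0\le\beta(r_0,2N)+\gamma\big(r_0N^{1/p}\eta/r\big).$$
Letting first $\eta/r\to0$ and then $N\to\infty$ gives a contradiction. ∎

## 6. Application to monotone dampings

Recall that $\Sigma$ is *monotone* if $(x-x')(y-y')\ge0$ for all $(x,y),(x',y')\in\Sigma$.

**Theorem 14.** *Let $\Sigma$ be dissipative and monotone, and let $p<\infty$. Then UGAS in $\mathsf X_p$, ISS in $\mathsf X_p$, and $(\mathrm G_p)$ are equivalent.*

*If $\Sigma$ is the graph of a continuous nondecreasing function $\sigma$ with $\sigma(0)=0$, these properties hold if and only if*
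$$\sigma(s)>\sigma(-s)\ \text{ for all }s>0,\qquad\liminf_{s\to\infty}\frac{\sigma(s)-\sigma(-s)}s>0,\qquad\limsup_{|s|\to\infty}\frac{\sigma(s)}s<\infty.$$

*Proof.* By Theorem 13, $(\mathrm G_p)$ is equivalent to ISS, which implies UGAS.

Monotonicity of $\Sigma$ means that $S$ is a $1$-Lipschitz function. A sequence as in (11) therefore satisfies $|x_{n+1}-S(x_n)|\le\sqrt2\,\eta$. The orbit starting at $x_0$ then has modulus at least $r-\sqrt2\,n\eta$ at step $n$. If $(\mathrm G_p)$ fails, we can make $\eta/r$ arbitrarily small with $r\ge r_0$, for a fixed $r_0>0$. So (U) fails, and Theorem 9 rules out UGAS.

Now let $\Sigma$ be the graph of $\sigma$. It is dissipative because $s\mapsto s+\sigma(s)$ is onto. With $m(a)=\max(\sigma(a),-\sigma(-a))$, monotonicity gives
$$\min\big(a/2,\ m(a/2)\big)\le\max_\pm\operatorname{dist}((\pm a,0),\Sigma)\le m(a).$$
Since $m(a)\le\sigma(a)-\sigma(-a)\le2m(a)$, this accounts for the first two conditions.

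The distances from $(0,\pm a)$ to $\Sigma$ are positive for $a>0$, by continuity. If $|\sigma(s)|\le C(1+|s|)$, they are at least a fixed multiple of $a$ for large $a$. If instead $\sigma(s_j)/s_j\to\infty$ with $|s_j|\to\infty$, then $\Delta(|\sigma(s_j)|)\le|s_j|=o(|\sigma(s_j)|)$. This accounts for the third condition. ∎

**Remark 15.** Monotonicity cannot be dropped. Let $S(2^k)=2^k-1$ for integers $k\ge2$, and $S=0$ elsewhere. All orbits vanish after two steps, so (U) holds. But $\operatorname{dist}((2^k,2^k),\Gamma)\le1$, so ISS fails for every $p$.

## Appendix. Set-theoretic lemmas

The first lemma rests on a known fact about closed null sets [4, 11]. We include its proof.

**Lemma 16.** *Assume that $\mathbb R$ is not a union of fewer than $\mathfrak c$ meager sets. Let $\mu$ be a Borel probability measure on $\mathbb R$, and let $\mathcal F$ be a family of fewer than $\mathfrak c$ compact sets. Then $\bigcup\mathcal F\setminus\bigcup\mathcal F_0$ is $\mu$-null for some countable $\mathcal F_0\subset\mathcal F$.*

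*Proof.* Suppose first that all members of $\mathcal F$ are null. Given $\varepsilon>0$ and $j\ge1$, let $\mathcal O_j$ be the family of finite unions of rational open intervals having $\mu$-measure less than $\varepsilon2^{-j}$. It is countably infinite. With discrete factors, $\prod_j\mathcal O_j$ is homeomorphic to the irrationals.

For each $K\in\mathcal F$, the sequences $(O_j)$ such that $K\subset O_j$ for some $j$ form a dense open set. By hypothesis, these dense open sets have a common point. Hence $\bigcup\mathcal F$ has outer measure at most $\varepsilon$, and so is null.

In general, choose a countable $\mathcal F_0$ maximizing the measure of $H=\bigcup\mathcal F_0$. If $L\subset\mathbb R\setminus H$ is compact, then $K\cap L$ is compact and null for every $K\in\mathcal F$. By the first case, $L\cap\bigcup\mathcal F$ is null. Countably many such sets $L$ cover $\mathbb R\setminus H$ up to a null set, which concludes the proof. ∎

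Ordered by extension, the set $\mathbb E$ of Section 3 is Miller's *infinitely equal forcing* [11], [3, §7.4.C]. It is proper, and it is $\omega^\omega$-bounding: every function $\mathbb N\to\mathbb N$ in the extension is bounded by one in the ground model.

Let $V$ satisfy the continuum hypothesis. Let $(V_\alpha)_{\alpha\le\omega_2}$ be the extensions obtained by iterating $\mathbb E$ with countable support, and put $W=V_{\omega_2}$. We use the following standard facts on such iterations [1, 3].

- (F1) Cardinals are preserved, and $V_\alpha$ satisfies the continuum hypothesis for $\alpha<\omega_2$.
- (F2) If $\alpha\le\omega_2$ has uncountable cofinality, every real of $V_\alpha$ belongs to some $V_\xi$ with $\xi<\alpha$.
- (F3) Every function $\mathbb N\to\mathbb N$ in $W$ is bounded everywhere by a function in $V$.

The next proof uses a standard reflection argument. Such arguments are applied to universally measurable and universally null sets in [6, 9].

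**Lemma 17.** *The principle $(\star)$ holds in $W$.*

*Proof.* Work in $W$, and fix $T$. For $\xi<\omega_2$, the set $\mathbb E\cap V_\xi$ has cardinality $\aleph_1$, by (F1). By (F2), there is $\xi'\in(\xi,\omega_2)$ such that all elements of $T(u)$ belong to $V_{\xi'}$ for every $u\in\mathbb E\cap V_\xi$.

Repeat this step $\omega_1$ times and take the supremum. This gives $\alpha<\omega_2$ of cofinality $\omega_1$. By (F2),
$$T(u)\subset V_\alpha\qquad\text{for every }u\in\mathbb E\cap V_\alpha.\tag{12}$$
Let $\mathcal U\subset\mathbb E\cap V_\alpha$ be the $V_\alpha$-generic filter added at stage $\alpha$, and let $w=\bigcup\mathcal U\in\Pi$.

Let $f\in\Pi\cap V_\alpha$ and $N\in\mathbb N$. The conditions that agree with $f$ at some coordinate $n\ge N$ form a dense set in $V_\alpha$. Hence $w$ agrees with $f$ infinitely often. Together with (12), this proves (i).

For (ii), by (F3) we may replace $(m_k)$ by a larger increasing sequence in $V$. Given a condition in $V_\alpha$, select coordinates $n_1<n_2<\cdots$ at which it is undefined, with $n_k\ge m_k$. Assign the value $1$ to all its other undefined coordinates. The resulting condition is undefined at fewer than $k$ integers below $m_k$, for every $k$. Such conditions are therefore dense, and one of them belongs to $\mathcal U$. ∎
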